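\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\pad}{\phi^a}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a sharp restriction theorem]
{$L^p$-$L^2$ Fourier restriction for hypersurfaces in $\RR^3$: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp $L^p$-$L^2$ Fourier restriction theorem of Ikromov and M\"uller for smooth hypersurfaces of finite type in $\RR^3$, endpoint included. Its main step consists of two successive one-dimensional Strichartz estimates. The factorization hypothesis known as Condition (R) is not used, and can thus be dropped from the theorem.
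\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

The purpose of this article is to give a short proof of the restriction theorem which Ikromov and M\"uller established in the two articles \cite{IM1}, \cite{IM2} and presented in the monograph \cite{IMbook}. Let $S\subset\RR^3$ be the graph of a smooth real function $\phi$ defined near the origin, with $\phi(0)=0$ and $\nabla\phi(0)=0$. We suppose that $\phi$ is of finite type, i.e., that its Taylor series $\sum c_\al x^\al$ is not zero. Let $d\sigma$ be the surface measure and $0\le\rho\in C_0^\infty(S)$. The problem is to find all $p$ for which
\begin{equation}\label{rest}
\Big(\int_S|\widehat f|^2\rho\,d\sigma\Big)^{1/2}\le C\|f\|_{L^p(\RR^3)},\qquad f\in\mathcal S(\RR^3).
\end{equation}

The answer is expressed in terms of the {\it Newton polyhedron} $\N(\phi)$, the convex hull of the quadrants $\al+\RR_+^2$ with $\al\in\T(\phi):=\{\al:c_\al\ne0\}$. Its boundary meets the bi-sectrix in a point $(d,d)$, and $d=d(\phi)\ge1$ is the {\it Newton distance}. The smallest face containing $(d,d)$ is the {\it principal face}, and the sum of the terms $c_\al x^\al$ with $\al$ on this face is the {\it principal part}. A smooth local coordinate system is {\it adapted} if it maximizes the Newton distance. When some linear coordinate system is adapted, the problem was solved in \cite{IMuni}. As in \cite{IM1}, \cite{IM2}, we therefore work under

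\begin{assumption}\label{ass}
The coordinates cannot be made adapted to $\phi$ by a linear transformation.
\end{assumption}

We quote two facts on adapted coordinates, which underlie the very statement of the theorem. They go back to Varchenko \cite{Va}; for smooth functions see \cite[Corollaries 2.3, 4.3 and Theorem 5.1]{IMada} and the summary in \cite[Section 1.1]{IM1}.

\begin{itemize}
\item[(N1)] If the principal face is a compact edge, then the coordinates are adapted if and only if the order of vanishing of the principal part at each point of $\RR^2\setminus\{0\}$ is at most the Newton distance.
\item[(N2)] Under Assumption \ref{ass}, after a linear change of coordinates, the principal face is a compact edge on the line $t_1+mt_2=(m+1)d$, with an integer $m\ge2$. Moreover, there is a smooth real function $\psi(x_1)=bx_1^m+O(x_1^{m+1})$, $b\neq0$, the {\it principal root jet}, such that the coordinates $y$ are adapted to
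$$\pad(y):=\phi(y_1,y_2+\psi(y_1)).$$
\end{itemize}

We fix such ``linearly adapted'' coordinates $x$. For $a\ge m$ let
$$N(a):=\min\{\al_1+a\al_2:\al\in\T(\pad)\},$$
so that $N(m)=(m+1)d$. The {\it restriction height} $h^r$ is given by
\begin{equation}\label{H}
H:=h^r+1=\sup_{a\ge m}\frac{N(a)+m+1}{a+1}.
\end{equation}
The quotient is monotone on each interval on which $N$ is affine. It thus suffices to consider $a=m$, where its value is $d+1$, the values $a>m$ belonging to compact edges of $\N(\pad)$, and the limit $a\to\infty$. This is the form in which $h^r$ is defined in \cite{IM1}.

\begin{thm}\label{main}
Let $\phi$ be smooth, of finite type, and satisfy Assumption \ref{ass}. Then \eqref{rest} holds for all $p\ge1$ with $p'\ge 2h^r+2$, provided $\rho$ is supported in a sufficiently small neighborhood of the origin.
\end{thm}

This is Theorem 1.7 of \cite{IM1}, whose proof is completed in \cite{IM2}, except that a further hypothesis is made there. This hypothesis, Condition (R), requires $\phi$ to factor in the way its Taylor series does, and holds for analytic $\phi$. Whether it can be removed is stated as an open question in \cite{Pa}. The range of $p$ is sharp if $\rho(0)\neq0$ \cite[Theorem 1.8]{IM1}. Indeed, the part of $S$ over $\{0<x_1<r,\ |x_2-\psi(x_1)|<r^a\}$ has measure $\sim r^{1+a}$ and lies in a box of volume $O(r^{1+m+N(a)})$, so that Knapp's example leads to \eqref{H}.

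Much of \cite{IM1}, \cite{IM2} is occupied by a few cases with $m=2$. These are treated by dyadic decompositions in all frequency variables and in the distance to an Airy cone, followed by complex interpolation with oscillatory double sums. None of this is needed below, nor is the iterated decomposition of the domain along the roots of $\pa_2\pad$. Our starting point is the following observation. For fixed $\xi_3$, the Fourier extension of a function supported in a thin strip around a curve with non-vanishing curvature is a slowly modulated solution of a Schr\"odinger type equation in $(\xi_1,\xi_2)$. The modulation solves in turn a dispersive equation in $(\xi_2,\xi_3)$. Composing the two Strichartz estimates gives a family of mixed norm bounds for the strip, and by moving the exponents within this family we can sum over dyadic strips at the endpoint.

The closest earlier work besides \cite{IM1}, \cite{IM2} is that of Li, Wang and Wang \cite{LWW}. They obtain the open range $p'>2h^r+2$ for flat perturbations of $(x_2-x_1^m)^k$ and of some related functions. The dyadic strips around the zero set of $\pa_2^{k-1}\phi$, and the Strichartz estimate across these strips, appear in their article. Along the strips they use decoupling, and for $k=2$ a bilinear argument, and both miss the endpoint. Parts (a) and (c) of Proposition \ref{local} below can be viewed as endpoint versions of their two local estimates.

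From \cite{IKM}, \cite{IM1} and \cite{IM2} we take the reduction to a neighborhood of the principal root jet, the rescalings by means of the Newton polyhedron, and the idea of exploiting torsion. Lemma \ref{transfer} is a form of the transference principle for $X^{s,b}$ spaces (cf.\ \cite[Section 2.6]{Tao}). Lemma \ref{sum} is an elementary variant of the interpolation arguments in \cite{Bo}, \cite{KT} and \cite{BS}. In Section \ref{double} we use the $L^4$ orthogonality argument of Fefferman \cite{Fe} and C\'ordoba \cite{Co}. Apart from (N1) and (N2), only textbook results are used without proof.

Section \ref{prelim} collects the tools. In Sections \ref{away} and \ref{near} we reduce Theorem \ref{main} to three local estimates, which are proved in Sections \ref{mixed}--\ref{double}. Two oscillatory integrals are estimated in the Appendix.

\medskip
{\bf Conventions:} We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the functions being estimated and of all scaling and frequency parameters, and $A\sim B$ if also $B\lesssim A$. Cut-off functions take values in $[0,1]$. Smooth functions are called close, or convergent, if they are so in the $C^\infty$ topology on a fixed neighborhood of the compact set in question. In a mixed norm, the norm written last is taken first. We put $q_c:=2H$.

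\section{Preliminaries: Strichartz estimates and a summation lemma}\label{prelim}

For a bounded set $\Omega\subset\RR^2$ and a map $\Sigma:\Omega\to\RR^3$ let
$$Ef(\xi):=\int_\Omega e^{i\xi\cdot\Sigma(x)}f(x)\,dx,\qquad R_q(\Sigma,\Omega):=\|E\|_{L^2(\Omega)\to L^q(\RR^3)}.$$
If $\Sigma(x)=(x,\phi(x))$, we write $R_q(\phi,\Omega)$. This quantity is monotone and subadditive in $\Omega$, and since $\|Ef\|_\infty\lesssim\|f\|_2$, a bound for one $q$ implies a bound for all larger $q$. By duality, we have to show that $R_{q_c}(\phi,\Omega)<\infty$ for some neighborhood $\Omega$ of the origin.

If $\Sigma\circ T=L\tilde\Sigma$, where $L\in GL(3,\RR)$ and $T$ is a change of variables with constant Jacobian $J>0$, then
\begin{equation}\label{scale}
R_{q}(\Sigma,T\Omega)^2=J\,|\det L|^{-2/q}\,R_{q}(\tilde\Sigma,\Omega)^2 .
\end{equation}
Next, let $r$ range over dyadic numbers, and suppose that $\Omega_r\subset\{r\le|x_1|\le2r\}$ for all $r$, or that $\Omega_r\subset\{r\le|x_1|+|x_2|^{1/m}\le2r\}$ for all $r$. The inequalities of Littlewood--Paley and Minkowski then give $\|\sum_rEf_r\|_q^2\lesssim\sum_r\|Ef_r\|_q^2$ for $f_r\in L^2(\Omega_r)$ and $2\le q<\infty$, so that
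\begin{equation}\label{LP}
R_q\Big(\phi,\bigcup_r\Omega_r\Big)\lesssim\sup_rR_q(\phi,\Omega_r).
\end{equation}
We shall use van der Corput's lemma (cf.\ \cite[Chapter VIII]{St}) and its sublevel set version: if $|g^{(j)}|\ge M$ on an interval $I$, with $j\ge2$, then
$$\Big|\int_Ie^{ig}\chi\Big|\le C_jM^{-1/j}\big(\|\chi\|_\infty+\|\chi'\|_1\big),\qquad |\{s\in I:|g(s)|\le\eta\}|\le C_j(\eta/M)^{1/j}.$$
The first lemma is standard (cf.\ \cite{Gr}, \cite{KT}).

\begin{lemma}\label{TT}
Let $\Phi$ be a real function and $\chi$ a measurable cut-off function with compact support in $\RR^n$. Let $0<\beta\le1$, and assume that
$$\Big|\int e^{i(\xi\cdot x+\la\Phi(x))}\chi(x)\,dx\Big|\le A|\la|^{-\beta}\qquad\text{for all }\xi,\la.$$
If $2<u<\infty$, $1/v=\beta(1/2-1/u)$ and $f$ is supported where $\chi=1$, then
$$\Big\|\int e^{i(\xi\cdot x+\la\Phi(x))}f(x)\,dx\Big\|_{L^v_\la L^u_\xi}\lesssim A^{1/2-1/u}\|f\|_2.$$
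In particular, one may take $u=v=2+2/\beta$.
\end{lemma}

\begin{proof}
Put $U_\la f(\xi):=\int e^{i(\xi\cdot x+\la\Phi)}\chi^{1/2}f\,dx$. The operator $U_\la U_{\la'}^*$ is uniformly bounded on $L^2$, and its norm from $L^1$ to $L^\infty$ is at most $A|\la-\la'|^{-\beta}$. Its norm from $L^{u'}$ to $L^u$ is therefore $\lesssim A^{1-2/u}|\la-\la'|^{-2/v}$. Now apply the Hardy--Littlewood--Sobolev inequality and the $TT^*$ argument.
\end{proof}

\begin{lemma}\label{sum}
Let $q\ge2$, and let $X_+,X_-$ be mixed Lebesgue spaces on $\RR^3$, with the same order of integration, whose reciprocal exponents have the mean $1/q$ in each variable. If $\|G_\tau\|_{X_\pm}\le\tau^{\pm\epsilon}c_\tau$ for some $\epsilon>0$ and all dyadic $\tau$, then $\|\sum_\tau G_\tau\|_q^2\lesssim\sum_\tau c_\tau^2$.
\end{lemma}

\begin{proof}
By H\"older's inequality,
\[\Big\|\sum_\tau G_\tau\Big\|_q^2\le2\sum_{\sigma\le\tau}\|G_\sigma G_\tau\|_{q/2}\le2\sum_{\sigma\le\tau}(\sigma/\tau)^\epsilon c_\sigma c_\tau\lesssim\sum_\tau c_\tau^2.\qedhere\]
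\end{proof}

Fix $\chi_0\in C_0^\infty(\RR)$ with $\chi_0=1$ on $[-2,2]$, and let $\Pi_\tau$ be the Fourier multiplier $\chi_0(\cdot/\tau)$, acting on functions $u(z,s)$ in the variable $z\in\RR$.

\begin{lemma}\label{transfer}
Let $|\ga''|\gtrsim1$ on an interval $I$ of length at most $1$. For $\de,\tau>0$ put
$$S_\tau u(\xi_1,\xi_2):=\int_Ie^{i(\xi_1s+\xi_2\ga(s))}(\Pi_\tau u)(\de\xi_2,s)\,ds.$$
If $2<q_1,q_2<\infty$ and $1/q_1+2/q_2\le1/2$, then, uniformly in $\de$ and $\tau$,
$$\|S_\tau u\|_{L^{q_2}_{\xi_2}L^{q_1}_{\xi_1}}\lesssim\tau^{1/q_2}\|u\|_{L^{q_2}_zL^2_s}.$$
\end{lemma}

\begin{proof}
Let $W_{\xi_2}g(\xi_1):=\int_Ie^{i(\xi_1s+\xi_2\ga(s))}g(s)\,ds$. Lemma \ref{TT} applies with every $\beta\le1/2$, and gives $\|W_{\xi_2}g\|_{L^{q_2}L^{q_1}}\lesssim\|g\|_2$. We have $S_\tau u(\cdot,\xi_2)=W_{\xi_2}v(\xi_2)$, where $v(\xi_2):=(\Pi_\tau u)(\de\xi_2,\cdot)\in L^2(I)$. With $\sigma:=\de\tau$, Young's inequality shows that
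\begin{equation}\label{bern}
\|v\|_{L^{q_2}L^2}+\sigma^{-1}\|v'\|_{L^{q_2}L^2}\lesssim\de^{-1/q_2}\|u\|_{L^{q_2}L^2}.
\end{equation}
If $J$ is an interval of length $1/\sigma$ and $\xi_2,y\in J$, then
$$\|W_{\xi_2}v(\xi_2)\|_{q_1}\le\|W_{\xi_2}v(y)\|_{q_1}+\int_J\|W_{\xi_2}v'(z)\|_{q_1}\,dz.$$
We take the norm in $L^{q_2}(J,d\xi_2)$ and average over $y\in J$, which gives
\begin{align*}
\|S_\tau u\|_{L^{q_2}(J;L^{q_1})}&\lesssim\int_J\big(\sigma\|v(z)\|_2+\|v'(z)\|_2\big)\,dz\\
&\le\sigma^{1/q_2}\big(\|v\|_{L^{q_2}(J;L^2)}+\sigma^{-1}\|v'\|_{L^{q_2}(J;L^2)}\big).
\end{align*}
It remains to sum the $q_2$-th powers over a partition of $\RR$ into such intervals and to use \eqref{bern}.
\end{proof}

\section{Restriction estimates away from the principal root jet}\label{away}

For $a\ge m$, let $P_a$ be the sum of those terms of the Taylor series of $\pad$ for which $\al_1+a\al_2=N(a)$, and let $B(a)$ be the order of vanishing of $P_a(1,\cdot)$ at $0$. Thus $\deg P_a(1,\cdot)$ and $B(a)$ are the second coordinates of the left and the right endpoint of the corresponding face of $\N(\pad)$. We put $B:=B(m)$.

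If $P$ is the principal part of $\phi$, then $P_m(y)=P(y_1,y_2+by_1^m)$. Hence $(x_2-bx_1^m)^B$ divides $P$, so that $mB\le(m+1)d$. Also $\deg P_m(1,\cdot)=\deg P(1,\cdot)>d$. If we had $B\le d$, then $(d,d)$ would lie on the face belonging to $P_m$, and the coordinates $x$ would be adapted. Consequently
\begin{equation}\label{Bd}
d<B\le\tfrac32d,\qquad B\ge2,\qquad H\ge d+1\ge1+\tfrac23B.
\end{equation}

\begin{proposition}\label{outer}
For every $\ve>0$ there is an $r_0>0$ such that
$$R_{q_c}\big(\phi,\{|x|<r_0,\ |x_2-\psi(x_1)|>\ve|x_1|^m\}\big)<\infty.$$
\end{proposition}

\begin{proof}
It suffices to consider $q=2d+2\le q_c$. By \eqref{LP} we may restrict ourselves to the annulus $r\le|x_1|+|x_2|^{1/m}\le2r$. We rescale by $x\mapsto(rx_1,r^mx_2)$, which replaces $\phi$ by $\Phi(x):=r^{-N(m)}\phi(rx_1,r^mx_2)$. The factor in \eqref{scale} equals $1$, and $\Phi\to P$ as $r\to0$. For small $r$, the rescaled domains lie in a fixed compact set disjoint from the curve $x_2=bx_1^m$. By compactness and Lemma \ref{TT}, it is enough to find for each point $v$ off this curve a smooth cut-off function $\chi$, equal to $1$ near $v$, such that for $\Phi$ close to $P$
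\begin{equation}\label{decay}
\Big|\int e^{i\la(\Phi(x)+\eta\cdot x)}\chi(x)\,dx\Big|\lesssim|\la|^{-1/d},\qquad\eta\in\RR^2,\ |\la|\ge1.
\end{equation}

\smallskip
{\bf 1. Case: $d\ge2$.} If some directional derivative of $P$ of order $j\in[2,d]$ is non-zero at $v$, then \eqref{decay} follows from van der Corput's lemma. Suppose that there is none. Euler's identity, applied to $\pa_1P$, $\pa_2P$ and then to $P$, shows that $P$ vanishes at $v$ to some order $k>d$. By homogeneity, $P$ is then divisible by $x_1^k$ if $v_1=0$, and by $(x_2-cx_1^m)^k$ with $c\neq b$ if $v_1\ne0$. In both cases $(m+1)d\ge k+mB>(m+1)d$, which is absurd.

\smallskip
{\bf 2. Case: $d<2$.} Here $B=2$ by \eqref{Bd}, and $N(m)<2m+2$. Thus
$$P=cx_1^A(x_2-bx_1^m)^2,\qquad A\in\{0,1\},\qquad \frac1d=\frac{m+1}{2m+A}.$$
If $A=1$ and $v_1=0$, the Hessian of $P$ at $v$ is non-degenerate, and the integral is $O(|\la|^{-1})$. Otherwise $\pa_2^2P(v)\neq0$ and $\omega:=-\pa_2P(v)\ne0$. Unless $\eta_2$ is close to $\omega$, an integration by parts in $x_2$ gives $O(|\la|^{-1})$. If it is close, stationary phase in $x_2$ turns the integral into
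$$|\la|^{-1/2}\int e^{i\la(g(x_1)+\eta_1x_1)}\tilde\chi(x_1)\,dx_1+O(|\la|^{-1}),$$
where $\tilde\chi$ is bounded in $C^1$ and $g$ is close to $g_0(x_1):=\omega bx_1^m-\omega^2/(4cx_1^A)$. For $A=0$ we have $g_0^{(m)}\ne0$, and van der Corput's lemma gives the decay rate $1/2+1/m\ge1/d$. For $A=1$, the zeros of $x_1^3g_0''=m(m-1)\omega bx_1^{m+1}-\omega^2/(2c)$ are simple, and we obtain the rate $1/2+1/3\ge1/d$.
\end{proof}

\section{Restriction estimates for the domain containing the principal root jet}\label{near}

Since our hypotheses are invariant under $x_1\mapsto-x_1$, Theorem \ref{main} will follow from Proposition \ref{outer} and

\begin{proposition}\label{inner}
Let $D:=\{0<x_1<r_0,\ |x_2-\psi(x_1)|\le\ve x_1^m\}$. If $\ve$ and $r_0$ are sufficiently small, then $R_{q_c}(\phi,D)<\infty$.
\end{proposition}

We shall deduce this from the following local estimates, in which the perturbations are arbitrary.

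\begin{proposition}\label{local}
Consider a sequence of surfaces
$$\Sigma_n(s,t)=\big(s,\ \ga_n(s)+\de_nt,\ F_n(s,t)\big),\qquad0<\de_n\le1,$$
such that $\ga_n\to\ga_0$ near $s_0$ and $F_n\to F_0$ near $(s_0,0)$. Assume that $\ga_0''(s_0)\ne0$ and that
\begin{equation}\label{normal}
F_0(s,t)=c(s)+t^kQ(s,t),\qquad k\ge1,\quad Q(s_0,0)\neq0,
\end{equation}
with smooth $c$ and $Q$. Then $(s_0,0)$ has a neighborhood $V$ with $\limsup_nR_q(\Sigma_n,V)<\infty$ in each of the following cases:
\begin{itemize}
\item[(a)] $q\ge\max\{6,2k\}$, and $\de_n\to0$ if $k=1$;
\item[(b)] $k\ge4$, $q>2+4k/3$ and $(\ga_0''c'''-\ga_0'''c'')(s_0)\neq0$;
\item[(c)] $k=2$, $q\ge14/3$, $c\equiv0$ and $\de_n=1$.
\end{itemize}
\end{proposition}

In the rest of this section we prove Proposition \ref{inner}. For $r,\tau,\Lambda>0$, the substitution $x=(rs,\psi(rs)+\tau t)$ exhibits $S$ as the image under $\operatorname{diag}(r,r^m,\Lambda)$ of the surface $\Sigma=(s,\ga(s)+\de t,F(s,t))$, where
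\begin{equation}\label{model}
\ga(s):=r^{-m}\psi(rs),\qquad\de:=\tau r^{-m},\qquad F(s,t):=\Lambda^{-1}\pad(rs,\tau t).
\end{equation}
Notice that $\ga\to\ga_0:=bs^m$ as $r\to0$. For $q=q_c$, the factor in \eqref{scale} is
\begin{equation}\label{factor}
r\tau\,(r^{1+m}\Lambda)^{-1/H}.
\end{equation}
By \eqref{LP}, it suffices to estimate the part of $D$ where $r\le x_1\le2r$, uniformly for small dyadic $r$.

\subsection{The case where $h^r+1\ge B$}
We choose $\tau=r^m$ and $\Lambda=r^{N(m)}$. Then \eqref{factor} is at most $1$, $\de=1$, and $F\to P_m=t^BQ$, with $Q(s,0)\ne0$ for $s\in[1,2]$. If $B\ge3$, Proposition \ref{local} (a) applies at every point of $[1,2]\times\{0\}$, since $q_c\ge2B\ge6$. If $B=2$, part (c) applies, since $q_c\ge14/3$ by \eqref{Bd}. Finitely many of the resulting neighborhoods cover $[1,2]\times[-2^m\ve,2^m\ve]$ for some $\ve>0$, and we are done.

\subsection{The case where $h^r+1<B$}
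Here \eqref{Bd} implies that $B>3$ and $H>3$. The step function $B(a)$ is non-increasing and right-continuous, and for large $a$ it equals $\lim N(a)/a\le H$. So there is a smallest $a_*>m$ with $B(a_*)\le H$. The face belonging to $a_*$ is an edge, whose left endpoint $(A',B')$ satisfies $B'>H$.

\begin{lemma}\label{roots}
If $m<a\le a_*$, then $g:=P_a(1,\cdot)$ has degree greater than $H$, but each non-zero real root of $g$ has multiplicity less than $H$.
\end{lemma}

\begin{proof}
With $e:=N(a)/(a+1)$ we have $e<H<B'\le\deg g\le N(a)/a$. If $B(a)\ge e$, the multiplicity is at most $N(a)/a-e=e/a$. If $B(a)<e$, then $(e,e)$ is an interior point of the edge belonging to $a$. In this case $P_a$ is the principal part of $\pad$, and the multiplicity is at most $e$ by (N1).
\end{proof}

For $j\ge0$ we choose in \eqref{model}
$$\tau:=2^jr^{a_*},\qquad\Lambda:=\max\{r^{\al_1}\tau^{\al_2}:\al\in\T(\pad)\},$$
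and we let $(s,t)$ range over
$$\Omega_0:=[1,2]\times[-1,1],\qquad\Omega_j:=[1,2]\times\{1/2\le|t|\le1\}\quad(j\ge1).$$
The part of $D$ in question is covered by the pieces for which $\de\le\max\{2^{m+1}\ve,r^{a_*-m}\}$. Since
\begin{equation}\label{Lam}
\Lambda\ge r^{A'}\tau^{B'}=2^{jB'}r^{N(a_*)},
\end{equation}
the factor \eqref{factor} is at most
$$2^{j(1-B'/H)}\,r^{1+a_*-(1+m+N(a_*))/H}\le2^{j(1-B'/H)},$$
by \eqref{H}. As $B'>H$, we can sum in $j$, and it remains to show that $R_{q_c}(\Sigma,\Omega_j)\lesssim1$ whenever $r$ and $\de$ are sufficiently small.

Suppose on the contrary that $R_{q_c}(\Sigma,\Omega_j)\to\infty$ along a sequence of pairs $(r,j)$ with $r\to0$ and $\de\to0$. Passing to a subsequence, we may assume that the set $\Omega_j=\Omega$ is fixed, and that the limits
$$a:=\lim\frac{\log\tau}{\log r}\in[m,a_*],\qquad\ell_\al:=\lim\frac{r^{\al_1}\tau^{\al_2}}\Lambda\in[0,1],\quad\al\in\T(\pad),$$
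exist. By \eqref{Lam}, a Taylor remainder of $\pad$ of high order does not contribute to the limit of $F$. Denoting the Taylor coefficients of $\pad$ by $\tilde c_\al$, we thus have
$$F\to F_0:=\sum_\al\ell_\al\tilde c_\al s^{\al_1}t^{\al_2}\ne0,$$
where $\ell_\al=0$ unless $\al_1+a\al_2=N(a)$. We shall see that Proposition \ref{local} applies with $q=q_c$ near every point $(s_0,t_0)\in\Omega$. Since $\Omega$ is compact, this is a contradiction.

\smallskip
{\bf 1. Case: $F_0$ is a monomial.} Then $j\ge1$, because $j=0$ leads to $F_0=P_{a_*}$. So $t_0\ne0$. Moreover, $F_0$ depends on $t$: if $\al_2=0$, then $r^{\al_1}\le r^{N(a_*)}\le r^{A'}\tau^{B'}$, whence $\ell_\al\le\ell_{(A',B')}$. Therefore $\pa_tF_0(s_0,t_0)\neq0$, and after a translation in $t$, part (a) applies with $k=1$.

\smallskip
{\bf 2. Case: $F_0$ has at least two terms.} Comparing two of them, we see that $\tau/r^a$ tends to some $\kappa\in(0,\infty)$. Thus $F_0(s,t)=CP_a(s,\kappa t)$ with $C>0$, and $a>m$ because $\de\to0$. We replace $t$ by $t+t_0(s/s_0)^a$. This substitution has Jacobian $1$, moves our point to $(s_0,0)$, and does not affect the limit of $\ga$. With $N:=N(a)$, $g:=P_a(1,\cdot)$ and $z_0:=\kappa t_0s_0^{-a}$, it turns $F_0$ into
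$$Cs^Ng(z_0+\kappa ts^{-a})=Cg(z_0)s^N+t^kQ(s,t),\qquad Q(s_0,0)\ne0,$$
where $k\le\deg g\le N/a$ is the order of vanishing of $g-g(z_0)$ at $z_0$.

If $k\le H$, part (a) applies. Let $k>H$, so that $k\ge4$. Then $g(z_0)\neq0$. For $z_0\ne0$ this follows from Lemma \ref{roots}, and for $z_0=0$ we have $j=0$, $a=a_*$ and $B(a_*)\le H$. Since $N\ge ak>m\ge2$, the functions $\ga_0=bs^m$ and $c=Cg(z_0)s^N$ satisfy $\ga_0''c'''-\ga_0'''c''\neq0$. Finally, since $a>m\ge2$ and $k>3$,
$$H\ge\frac{N+m+1}{a+1}\ge\frac{ak+3}{a+1}=k-\frac{k-3}{a+1}>1+\frac{2k}3.$$
Thus part (b) applies, and Proposition \ref{inner} is proved.\qed

\section{Proof of Proposition \ref{local} (a): Mixed norm estimates}\label{mixed}

From now on we drop the index $n$, which is always assumed to be large, and we work in a small rectangle $V=I\times[-\tau_0,\tau_0]$. All constants will be independent of $n$. For dyadic $\tau$, we denote by $f_\tau$ the restriction of $f$ to the set where $\tau<|t|\le2\tau$. Our basic estimate is

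\begin{lemma}\label{basic}
Let $J\subset[-2\tau,2\tau]$ be a union of at most two intervals, and assume that $|\pa_t^jF|\gtrsim M$ on $I\times J$ for some $j\ge2$. Let $2<q_1,q_2<\infty$ and
$$\frac1{q_1}+\frac2{q_2}\le\frac12,\qquad\frac1{q_3}=\frac1j\Big(\frac12-\frac1{q_2}\Big).$$
Then, for $f$ supported in $I\times J$,
$$\|Ef\|_{L^{q_3}_{\xi_3}L^{q_2}_{\xi_2}L^{q_1}_{\xi_1}}\lesssim\tau^{1/q_2}M^{-1/q_3}\|f\|_2.$$
\end{lemma}

\begin{proof}
We have $Ef(\cdot,\cdot,\xi_3)=S_\tau u_{\xi_3}$, where
$$u_{\xi_3}(z,s):=\int_Je^{i(zt+\xi_3F(s,t))}f(s,t)\,dt.$$
Lemma \ref{transfer} and Minkowski's inequality bound the norm in question by a multiple of
$$\tau^{1/q_2}\|u\|_{L^{q_3}_{\xi_3}L^{q_2}_zL^2_s}\le\tau^{1/q_2}\|u\|_{L^2_sL^{q_3}_{\xi_3}L^{q_2}_z}.$$
For fixed $s$, van der Corput's lemma allows us to apply Lemma \ref{TT} with $\beta=1/j$ and $A\sim M^{-1/j}$. It gives $\|u\|_{L^{q_3}_{\xi_3}L^{q_2}_z}\lesssim M^{-1/q_3}\|f(s,\cdot)\|_2$.
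\end{proof}

{\bf 1. Case: $k=1$.} We solve $z=F(s,t)$ for $t=T(s,z)$. Up to the order of the coordinates, $\Sigma$ is the graph of $\ga(s)+\de T(s,z)$. Since $\de\to0$, the second $s$-derivative of this function is bounded away from zero. Lemma \ref{TT} with $\beta=1/2$ gives the estimate for $q=6$.

\smallskip
{\bf 2. Case: $k=2$.} We use Lemma \ref{basic} with $j=2$, $M=\tau=1$ and $q_1=q_2=q_3=6$.

\smallskip
{\bf 3. Case: $k\ge3$.} By \eqref{normal} and the implicit function theorem, the zero set of $\pa_t^{k-1}F$ is a graph $t=t_n(s)$, where $t_n\to0$. Replacing $t$ by $t+t_n(s)$ preserves the form of $\Sigma$ and the limits $\ga_0$ and $F_0$. We may thus assume that
\begin{equation}\label{shift}
|\pa_t^{k-1}F(s,t)|\sim|t|\qquad\text{on }V.
\end{equation}
We apply Lemma \ref{basic} to $f_\tau$, with $j=k-1$, $M=\tau$ and
$$\frac1{q_1}=\frac1{2k}\mp2\epsilon,\qquad\frac1{q_2}=\frac1{2k}\pm\epsilon,\qquad\frac1{q_3}=\frac1{2k}\mp\frac\epsilon{k-1},$$
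where $\epsilon>0$ is small. These exponents are admissible, since $3/(2k)\le1/2$. In the corresponding spaces $X_\pm$ we obtain
$$\|Ef_\tau\|_{X_\pm}\lesssim\tau^{\pm\epsilon k/(k-1)}\|f_\tau\|_2,$$
and Lemma \ref{sum} yields $\|Ef\|_{2k}\lesssim\|f\|_2$.\qed

\section{Proof of Proposition \ref{local} (b): The case of non-vanishing torsion}\label{torsion}

We may again assume \eqref{shift}, and that $q<\infty$. Let $\chi\in C_0^\infty(V)$ be a cut-off function equal to $1$ near $(s_0,0)$, and let $T_\la$ be the operator of convolution on $\RR^2$ with
$$K_\la(\xi_1,\xi_2):=\iint e^{i(\xi_1s+\xi_2(\ga(s)+\de t)+\la F(s,t))}\chi(s,t)\,ds\,dt.$$
Put $\theta:=2/q$, so that $0<\theta<3/(2k+3)<1/3$. As in the proof of Lemma \ref{TT}, it suffices to show that
\begin{equation}\label{disp}
\|T_\la\|_{q'\to q}\lesssim|\la|^{-\theta}.
\end{equation}

The contribution to $T_\la$ by the region $\tau<|t|\le2\tau$ factors as $S_\tau M_\tau S_\tau^*$, where $M_\tau$ acts on functions $u(z,s)$ by convolution in $z$ with
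$$\int_{\tau<|t|\le2\tau}e^{i(zt+\la F(s,t))}\chi(s,t)\,dt.$$
This follows by comparing kernels, since $\Pi_\tau M_\tau\Pi_\tau^*=M_\tau$. For fixed $s$, the convolution is uniformly bounded on $L^2$, and by \eqref{shift} its kernel is $O((\tau|\la|)^{-1/(k-1)})$. Interpolation and Minkowski's inequality give
$$\|M_\tau\|_{L^{6/5}_zL^2_s\to L^6_zL^2_s}\lesssim(\tau|\la|)^{-\al},\qquad\al:=\frac2{3(k-1)}<\frac13.$$
By Lemma \ref{transfer} with $q_1=q_2=6$, we conclude that
\begin{equation}\label{L6}
\|T_\la\|_{6/5\to6}\lesssim\sum_{\tau\le1}\tau^{1/3}(\tau|\la|)^{-\al}\lesssim|\la|^{-\al}.
\end{equation}
On the other hand, by Lemma \ref{osc1} in the Appendix,
\begin{equation}\label{Linf}
\|T_\la\|_{1\to\infty}\lesssim(1+|\la|)^{-\beta}\qquad\text{for }0<\beta<\beta_k:=\frac{k-1}{3(k-2)}.
\end{equation}
Hence $\|T_\la\|_{q'\to q}\lesssim|\la|^{-3\theta\al}(1+|\la|)^{-(1-3\theta)\beta}$. For $|\la|\le1$ this implies \eqref{disp}. For $|\la|>1$ it does so too, with $\beta$ close to $\beta_k$, provided that
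$$3\theta\al+(1-3\theta)\beta_k-\theta>0.$$
The left-hand side is affine in $\theta$ and positive at $\theta=0$. At $\theta=3/(2k+3)$ it equals
$$\frac{(k-3)(k-4)(2k-5)}{3(k-1)(k-2)(2k+3)}\ge0.$$
It is therefore positive in between.\qed

\section{Proof of Proposition \ref{local} (c): The case of a double root}\label{double}

Since $\de=1$, our surface is the graph of $\Phi(x):=F(x_1,x_2-\ga(x_1))$. At the point $x=(s,\ga(s)+t)$ we have
$$\det\Phi''=F_{ss}F_{tt}-F_{st}^2-\ga''F_tF_{tt},$$
and the limit of this function is $-4\ga_0''Q^2t+O(t^2)$. Its zero set is thus a graph $t=t_n(s)$ with $t_n\to0$. After replacing $t$ by $t+t_n(s)$, which does not change $\Phi$, we have
\begin{equation}\label{fold}
|\pa_2^2\Phi(x)|\sim1,\qquad|\det\Phi''(x)|\sim|x_2-\ga(x_1)|
\end{equation}
on a fixed neighborhood of $x^0:=(s_0,\ga_0(s_0))$. We claim that
\begin{equation}\label{two}
\|Ef_\tau\|_6\lesssim\tau^{1/6}\|f_\tau\|_2,\qquad\|Ef_\tau\|_4\lesssim\tau^{-1/8}\|f_\tau\|_2.
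\end{equation}
By H\"older's inequality, this implies $\|Ef_\tau\|_u\lesssim\tau^{3/4-7/(2u)}\|f_\tau\|_2$ for $4\le u\le6$. The exponent of $\tau$ changes sign at $u=14/3$, and so Lemma \ref{sum}, with $1/u=3/14\mp\epsilon$, gives the desired estimate $\|Ef\|_{14/3}\lesssim\|f\|_2$.

The first estimate in \eqref{two} is Lemma \ref{basic} with $j=2$ and $M=1$. For the second, we cut $I$ into intervals $J$ of length $\tau^{1/2}$ (one may be shorter), and write $f_\tau=\sum_Jf_J$ accordingly. Lemma \ref{osc2} in the Appendix and Lemma \ref{TT}, with $\beta=1$ and $A\sim\tau^{-1/2}$, show that
$$\|Ef_J\|_4\lesssim\tau^{-1/8}\|f_J\|_2.$$
For fixed $\xi_3$, the spectrum of $Ef_JEf_{J'}$ consists of points $y\in\RR^2$ such that $y_1=s+s'$ and $|\ga(s)+\ga(s')-y_2|\le4\tau$ for some $s\in J$, $s'\in J'$. The second derivative of $s\mapsto\ga(s)+\ga(y_1-s)$ is bounded away from zero. Given $y$, the point $s$ is therefore confined to two intervals of length $O(\tau^{1/2})$, so that these spectra have bounded overlap. By Plancherel's theorem,
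$$\|Ef_\tau\|_4^4\lesssim\sum_{J,J'}\|Ef_JEf_{J'}\|_2^2\le\Big(\sum_J\|Ef_J\|_4^2\Big)^2\lesssim\tau^{-1/2}\|f_\tau\|_2^4.$$
Together with the two lemmas below, this completes the proof of Proposition \ref{local}, and with it the proof of Theorem \ref{main}.\qed

\section{Appendix: Two oscillatory integral estimates}\label{appendix}

\begin{lemma}\label{osc1}
In the situation of Proposition \ref{local} (b), let $\chi$ be smooth and supported sufficiently close to $(s_0,0)$, and let $0<\nu<1/(k-2)$. Then, uniformly in $\eta\in\RR^2$, $\zeta\in\RR$ and large $n$,
$$\Big|\iint e^{i\la(\eta_1s+\eta_2\ga(s)+F(s,t))+i\zeta t}\chi(s,t)\,ds\,dt\Big|\lesssim|\la|^{-(1+\nu)/3},\qquad|\la|\ge1.$$
\end{lemma}

\begin{proof}
Notice that $\nu<1/2$, so that a bound $|\la|^{-1/2}$ is sufficient. Put $\Psi:=\eta_1s+\eta_2\ga+F$. Since $\ga_0''(s_0)\ne0$, there is a unique $\eta^0$ for which $\varphi:=\eta_1^0s+\eta_2^0\ga_0+c$ satisfies $\varphi'(s_0)=\varphi''(s_0)=0$. The hypothesis in (b) means that $\varphi'''(s_0)\neq0$.

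Suppose first that $\eta$ lies outside a fixed neighborhood of $\eta^0$. Then $|\Psi_s|+|\Psi_{ss}|\gtrsim1+|\eta|$ at $(s_0,0)$, while all derivatives of $\Psi$ are $O(1+|\eta|)$. One of the two summands is thus $\gtrsim1+|\eta|$ on a small rectangle, which we may assume to contain the support of $\chi$. An integration by parts or van der Corput's lemma in $s$ gives $O(|\la|^{-1/2})$.

Now let $\eta$ be close to $\eta^0$. We define $\sigma(t)$ by $\Psi_{ss}(\sigma(t),t)=0$, pass to the variable $u:=s-\sigma(t)$, and put
$$G(u,t):=\Psi(\sigma(t)+u,t),\qquad w(t):=G_{tt}(0,t).$$
For the limiting phase $\varphi+t^kQ$ we have $\sigma(t)=s_0+O(t^k)$, hence $G(0,t)=\varphi(s_0)+Q(s_0,0)t^k+O(t^{k+1})$. Consequently, on a fixed small rectangle,
$$|G_{uuu}|\sim1,\qquad|G_{uu}|\sim|u|,\qquad|w^{(k-2)}|\sim1,\qquad|G_{tt}-w|\le C_0|u|.$$
We split this rectangle into two parts.

\smallskip
{\bf 1. The part where $|w(t)|\ge2C_0|u|$.} For fixed $u$, it consists of $O(1)$ intervals in $t$, by Rolle's theorem, and $|G_{tt}|\ge C_0|u|$ on them. Its contribution is $\lesssim\int_{-1}^1|\la u|^{-1/2}\,du\lesssim|\la|^{-1/2}$.

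\smallskip
{\bf 2. The part where $|w(t)|<2C_0|u|$.} For fixed $t$, it consists of at most two intervals in $u$, on which $|G_{uu}|\gtrsim|w(t)|$ and $|G_{uuu}|\gtrsim1$. The integral in $u$ is therefore bounded by a multiple of
$$\min\{|\la|^{-1/3},|\la w(t)|^{-1/2}\}\le|\la|^{-(1+\nu)/3}|w(t)|^{-\nu}.$$
Since $\nu<1/(k-2)$, the sublevel set estimate for $w$ shows that $\int|w(t)|^{-\nu}dt\lesssim1$.
\end{proof}

\begin{lemma}\label{osc2}
Let $\Phi$ and $\ga$ be as in \eqref{fold}, and let $\chi_1$ be a smooth cut-off function supported in $\{1/2\le|z|\le4\}$. If $I$ and $\tau$ are sufficiently small, then for every interval $J\subset I$ of length at most $\tau^{1/2}$, and all $\eta\in\RR^2$ and $\la\neq0$,
$$\Big|\int_J\int e^{i\la(\Phi(x)+\eta\cdot x)}\chi_1\Big(\frac{x_2-\ga(x_1)}\tau\Big)\,dx_2\,dx_1\Big|\lesssim|\la|^{-1}\tau^{-1/2}.$$
\end{lemma}

\begin{proof}
The trivial bound $\tau^{3/2}$ suffices when $|\la|\tau^2\le1$, so let $|\la|\tau^2>1$. Put $\Psi:=\Phi+\eta\cdot x$. Unless $\eta_2$ is close to $-\pa_2\Phi(x^0)$, an integration by parts in $x_2$ gives $O(|\la|^{-1})$. Otherwise, $\Psi(x_1,\cdot)$ has a critical point $y(x_1)$ for each $x_1\in I$, and $w:=y-\ga$ has bounded derivatives. Let $g(x_1):=\Psi(x_1,y(x_1))$.

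In the inner integral we substitute $x_2=y(x_1)+\tau z$. The amplitude becomes $\chi_1(z+w/\tau)$, and the phase becomes $\la g+\la\tau^2h(z)$, where $h(0)=h'(0)=0$, $|h''|\sim1$, and the higher derivatives of $h$ are bounded. We apply stationary phase with the parameter $\la\tau^2$ if $|w|\le5\tau$, and integrate by parts if not. In both cases the inner integral equals
$$C\,|\la|^{-1/2}e^{i\la g(x_1)}A(x_1)+O\big(|\la\tau|^{-1}\big),\qquad A(x_1):=\frac{\chi_1(w(x_1)/\tau)}{|\pa_2^2\Phi(x_1,y(x_1))|^{1/2}},$$
where $C$ depends only on the sign of $\la\pa_2^2\Phi$. The error term contributes $O(|\la|^{-1}\tau^{-1/2})$ to the integral over $J$.

Since $w''$ is bounded, either $w$ is monotone on $J$, or $|w'|\lesssim\tau^{1/2}$ on $J$. In both cases $\int_J|A'|\lesssim1$. Wherever $A\ne0$, \eqref{fold} shows that
$$|g''|=\big|\det\Phi''/\pa_2^2\Phi\big|\sim|w|\sim\tau.$$
We apply van der Corput's lemma on each component of $\{x_1\in J:A(x_1)\ne0\}$. Unless this component is all of $J$, the function $A$ vanishes at one of its endpoints, so that its supremum there is bounded by its variation. Summing over the components, we obtain
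$$\Big|\int_Je^{i\la g}A\,dx_1\Big|\lesssim|\la\tau|^{-1/2}\Big(\|A\|_\infty+\int_J|A'|\Big)\lesssim|\la\tau|^{-1/2},$$
and the lemma follows.
\end{proof}

\end{document}
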